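\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib,parskip}
\usepackage[margin=1.3in]{geometry}
\setcitestyle{authoryear,open={(},close={)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{result}{Prior class}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}
\newcommand{\demo}{\hfill$\triangle$}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cell}{\mathcal{C}}

\begin{document}

\title{Joint priors for variance parameters\\ with guarantees in every design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
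Default priors for the variance parameters of additive models are tested in a few
designs and then used in all of them. We show that no fixed prior can be trusted that
far. In Gaussian additive models with two or more random effects, every prior that does
not depend on the design has an inconsistent posterior along some sequence of designs in
which the data single out the true variances. Jeffreys' prior and a standard
hierarchical decomposition prior do depend on the design, but they also fail.

We then prove that one explicit prior works in every design: Jeffreys' prior divided by
a Gaussian orthant probability. At every sample size and every true parameter, the
Bhattacharyya distance from a posterior draw to the truth has an exponential tail.
Credible intervals of level $1-\alpha$ for fixed effects, random effects and predictions
miss with probability at most $C\alpha^\gamma$, for any $\gamma<1$. The model enters the
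constants only through the number of variance parameters. Variances may be zero or
unidentifiable, and the guarantees extend to proper shrinkage versions of the prior. The
proof also gives a design-free tail bound for the restricted likelihood ratio statistic.
\end{abstract}

\section{Introduction}

A Bayesian additive model needs a prior for one variance parameter per random effect,
and in many analyses this prior is a software default. The data can be very uneven in
what they say about these parameters. A study may have a million observations but three
sites, two effects may be almost confounded, and some variances may be zero. The prior
can therefore matter at any sample size.

Proposed defaults include Jeffreys' prior \citep{box1973}, independent half-Cauchy priors
\citep{gelman2006} and independent penalised complexity (PC) priors \citep{simpson2017}.
\citet{fuglstad2020} argued that the prior should be joint and should reflect the
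structure of the model. Their hierarchical decomposition (HD) priors divide the total
variance along a tree, and were recommended as defaults with support from three
simulation studies; see \citet{aguilar2023} for a related construction. Behind all these
proposals is the question of whether any default can be relied on in every additive
model. We answer this question for Gaussian responses.

Consider two large strata, each with its own unstructured random effect, and a smaller
stratum that contains only residual noise. Three mean squares give consistent estimates
of the three variances. Suppose that the two random effects have the same positive
variance. We show that, if the large strata grow fast enough, the posterior converges to
the model with \emph{no} random effects under half-Cauchy, PC and HD priors. Credible
intervals for the random effects then have coverage tending to zero. Moving prior mass
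away from zero avoids this collapse, but causes overfitting when the effects have few
levels. We prove that no fixed prior escapes both problems.

Our main result is that both problems are removed, in all designs at once, by
\begin{equation}
  \pi_0(\theta)\propto
  \frac{\sqrt{\det \mathcal I(\theta)}}
       {\Prob\{\mathcal N(\theta,\mathcal I(\theta)^{-1})\text{ has no negative entry}\}},
  \label{eq:intro}
\end{equation}
where $\theta$ is the vector of variances and $\mathcal I(\theta)$ is the Fisher
information of the restricted likelihood. The guarantees hold in finite samples, with no
assumptions of balance, replication, bounded eigenvalues or identifiability.

Classical likelihood theory for variance components is asymptotic and places conditions
on the sequence of designs \citep{miller1977,jiang1996}, although the second of these
papers does not need normality. Recent work treats variances near zero through score
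statistics, again under design conditions \citep{zhang2024,shedden2026}. Finite-sample
coverage of credible intervals is known in special models, such as the Behrens--Fisher
problem \citep{taraldsen2026}. We know of no earlier bound on the posterior, or on the
maximised likelihood ratio, that is uniform over all designs and true variances.

Several ingredients come from earlier work. \citet{takeuchi2024} correct Jeffreys' prior
in essentially the same way as \eqref{eq:intro} to obtain asymptotically minimax regret
in regular families. Priors that give equal mass to small Hellinger balls were studied by
\citet{ghosal1997}, and \citet{abbott2023} showed that Jeffreys' prior can be badly
biased when some directions are weakly identified. Passing from covering numbers to
concentration follows \citet{lecam1973}, \citet{walker2004} and \citet{ghosal2007}. The
new point is that the required geometric estimates hold for additive models with
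constants that do not involve the design.

Section \ref{sec:models} sets up the models and the criterion. The priors and their
guarantees are given in Section \ref{sec:priors}, and the impossibility theorem in
Section \ref{sec:fixed}. Section \ref{sec:cases} examines priors in current use, and
Section \ref{sec:discussion} is a discussion. The longer proofs are in the Supplementary
Materials.

\section{Additive models and universal consistency}
\label{sec:models}

In this section we fix notation and state a minimal requirement for a default prior.

\subsection{Additive models}

Let
\[
  y=X\beta+\sum_{j=1}^N A_ju_j+\varepsilon,\qquad
  u_j\sim\mathcal N(0,\theta_jR_j),\qquad \varepsilon\sim\mathcal N(0,\theta_0I),
\]
where the random terms are independent, $X$ has full column rank, and the $A_j$ and the
positive semi-definite $R_j$ are known. This includes nested and crossed factors, genetic
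effects, and random walks and Besag effects under their usual constraints. There are
$d=N+1$ variances, and
\[
  \theta=(\theta_0,\dots,\theta_N)\in\Theta=(0,\infty)\times[0,\infty)^N.
\]
The total latent variance is $t=\theta_1+\dots+\theta_N$, and the total variance is
$V=\theta_0+t$.

We give $\beta$ a flat prior. The posterior $\Pi(\cdot\mid y)$ of $\theta$ then depends
only on $z=O^\T y$, where the $n\geq1$ columns of $O$ are an orthonormal basis for the
orthogonal complement of the columns of $X$. We have
\[
  z\sim\mathcal N_n(0,\Sigma_\theta),\qquad \Sigma_\theta=\sum_{j=0}^N\theta_jK_j,
  \qquad K_0=I,\quad K_j=O^\T A_jR_jA_j^\T O.
\]
A \emph{design} is any choice of $n$ and of non-zero positive semi-definite matrices
$K_1,\dots,K_N$. The density of $z$ is $p_\theta$. The true parameter is $\theta^*$, and
$\E$ and $\Prob$ refer to repeated sampling of all random terms under $\theta^*$.

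\subsection{What the data can distinguish}

The Fisher information has entries
$\mathcal I_{jk}(\theta)=\tr(\Sigma_\theta^{-1}K_j\Sigma_\theta^{-1}K_k)/2$ and may be
singular. It defines a seminorm and a \emph{cell} with centre $\theta$,
\[
  \|h\|_\theta^2=2h^\T\mathcal I(\theta)h=\tr\{(\Sigma_\theta^{-1}\Sigma_h)^2\},\qquad
  \cell(\theta)=\{\theta'\in\Theta:\|\theta'-\theta\|_\theta\leq1/4\},
\]
where $\Sigma_h=\sum_jh_jK_j$. The points of a cell are less than a fifth of a standard
error from its centre. For points further apart we use the Bhattacharyya distance
\begin{equation}
  B(\theta,\theta')=-\log\int\sqrt{p_\theta p_{\theta'}}
  =\frac12\sum_{i=1}^n\log\frac{1+\mu_i}{2\sqrt{\mu_i}},
  \label{eq:B}
\end{equation}
where the $\mu_i$ are the eigenvalues of $\Sigma_\theta^{-1}\Sigma_{\theta'}$. Locally,
$8B$ is the squared number of standard errors between the two points. \citet{sra2016}
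proved that $[\log\det\{(F+G)/2\}-\frac12\log\det(FG)]^{1/2}$ is a metric on positive
definite matrices $F,G$. Hence $\sqrt B$ satisfies the triangle inequality.

The total variation distance is at most $(1-e^{-2B})^{1/2}$. Two parameters can therefore
be told apart with vanishing error probabilities only if $B\to\infty$.

\begin{definition}[Universal consistency]
Fix $N$. A sequence of designs \emph{identifies} $\theta^*$ if
$\inf_{\theta\notin U}B(\theta,\theta^*)\to\infty$ for every neighbourhood $U$ of
$\theta^*$ in $\Theta$. A prior, which may depend on the design, is \emph{universally
consistent} if $\Pi(U\mid y)\to1$ in probability for every $\theta^*$, every sequence
that identifies it, and every such $U$. An improper posterior counts as $\Pi(U\mid y)=0$.
\end{definition}

\section{Boundary-corrected priors}
\label{sec:priors}

In this section we define the priors and state their finite-sample properties.

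\subsection{Construction}

Put
\[
  Z(\theta)=\int_\Theta\exp\{-\|\theta'-\theta\|_\theta^2/4\}\dd\theta',\qquad
  \pi_0(\theta)=1/Z(\theta).
\]
The entries of $\mathcal I(\theta)$ are non-negative and its diagonal is positive. Thus
$\|\theta'\|_\theta^2\geq2\sum_j\mathcal I_{jj}(\theta)(\theta_j')^2$ on $\Theta$, and $Z$
is finite, positive and continuous even when $\mathcal I(\theta)$ is singular. In the
non-singular case we recover \eqref{eq:intro}.

If all variances are several standard errors from zero, $\pi_0$ is practically Jeffreys'
prior. The two differ where the constraints $\theta_j\geq0$ cut a cell down to a thin
sliver. Jeffreys' prior gives such a cell almost no mass, whereas $\pi_0$ gives all cells
comparable mass.

The prior $\pi_0$ is unaffected by rescaling or reordering the random effects. Since
$Z(a\theta)=a^dZ(\theta)$ for $a>0$, it is the product of $\mathrm dV/V$ and a possibly
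improper joint prior for the proportions $\theta/V$. Preferences for simpler models can
be added through a weight.

\begin{result}[Boundary-corrected priors]
\label{class}
A boundary-corrected prior with rate $\lambda\geq0$ has density $w(\theta)\pi_0(\theta)$,
where $w>0$ and
\[
  |\log w(\theta)-\log w(\theta')|\leq\lambda\sqrt{B(\theta,\theta')},\qquad
  \theta,\theta'\in\Theta.
\]
\end{result}

\begin{exmp}[Shrinkage towards base models]
Let $\Theta^0$ be a non-empty set of base models, such as $\{t=0\}$. In the spirit of
\citet{simpson2017}, take
$w(\theta)=\exp\{-\lambda\inf_{\theta^0\in\Theta^0}\sqrt{B(\theta,\theta^0)}\}$. By the
triangle inequality this gives a member of Prior class \ref{class}. If $\Theta^0$ is a
single point and $\lambda>0$, the prior is proper, because Lemmas \ref{lem:mass} and
\ref{lem:cover} show that $\pi_0\{B(\theta,\theta^0)\leq r\}$ grows at most polynomially
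in $r$. \demo
\end{exmp}

\subsection{Guarantees for the posterior}

A \emph{linear target} $T$ is a linear combination of the entries of $\beta$,
$u_1,\dots,u_N$, $\varepsilon$ and new residuals. The $u_j$ may contain unobserved
levels, so predictions are included.

\begin{thm}[Guarantees in every design]
\label{thm:main}
Let $0<\gamma<1$. There is a constant $c$, depending only on $\gamma$, for which the
following holds with $C=e^{c\lambda^2}(cd)^{cd}$. For every design, every
$\theta^*\in\Theta$ and every boundary-corrected prior with rate $\lambda$, the posterior
is almost surely proper, and for all $x\geq0$ and $0<\alpha<1$:
\begin{enumerate}
\item[(a)] $\E\,\Pi\{B(\theta,\theta^*)\geq x\mid y\}\leq Ce^{-x/4}$.
\item[(b)] $\Prob[\Pi\{\cell(\theta^*)\mid y\}\leq\alpha]\leq C\alpha^\gamma$.
\item[(c)] For every linear target $T$, the equal-tailed credible interval of level
$1-\alpha$ misses $T$ with probability at most $C\alpha^\gamma$.
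\end{enumerate}
\end{thm}
\begin{proof}
See Section \ref{sec:supp:main} of the Supplementary Materials.
\end{proof}

For bounded $\lambda$, part (a) places the posterior within distance $O(d\log d)$ of the
truth. Order $d$ is what one obtains in a regular $d$-parameter model with a large sample.
When $\theta^*$ is a base model, (a) says that the prior does not overfit. Part (b) says
that the posterior does not abandon the truth: any credible set for $\theta$ of level
$1-\alpha$ meets $\cell(\theta^*)$ with probability at least $1-C\alpha^\gamma$. By part
(c), any desired coverage is guaranteed by a nominal level that can be fixed without
knowing the design, the target or the true variances.

\begin{cor}[The posterior is as informative as any test]
\label{cor:tests}
Fix $N$ and $\lambda$, and take any sequence of designs, boundary-corrected priors and
true parameters $\theta_k^*$. If $\theta_k^*$ can be tested against sets
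$H_k\subset\Theta$ with both error probabilities tending uniformly to zero, then
$\Pi(H_k\mid y)\to0$ in probability. Moreover, boundary-corrected priors with rate
$\lambda$ are universally consistent.
\end{cor}
\begin{proof}
The tests force $\inf_{\theta\in H_k}B(\theta,\theta_k^*)\to\infty$, so both claims follow
from Theorem \ref{thm:main}(a).
\end{proof}

This gives optimal rates for all functions $g(\theta)$ at once, for example a single
variance or an intraclass correlation. Suppose that some confidence intervals for
$g(\theta)$ have coverage tending to one uniformly on $\Theta$, and that under
$\theta_k^*$ their length is at most $\delta_k$ with probability tending to one. They
provide tests against $H_k=\{|g(\theta)-g(\theta_k^*)|>\delta_k\}$. The posterior of $g$
therefore concentrates within $\delta_k$ of the truth.

\subsection{Guarantees for the restricted likelihood}

Write $L_\theta=p_\theta(z)/p_{\theta^*}(z)$.

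\begin{thm}[Design-free likelihood bound]
\label{thm:lik}
Let $2/3\leq\gamma<1$. There is a constant $c$, depending only on $\gamma$, such that for
every design, every $\theta^*\in\Theta$ and all $x\geq0$,
\[
  \E\sup_{\theta:\,B(\theta,\theta^*)\geq x}L_\theta^\gamma\leq(cd)^{cd}e^{-(1-\gamma)x}.
\]
\end{thm}
\begin{proof}
See Section \ref{sec:supp:lik} of the Supplementary Materials.
\end{proof}

Taking $x=0$ shows that the statistic $2\log\sup_\theta L_\theta$ exceeds $u$ with
probability at most $(cd)^{cd}e^{-\gamma u/2}$. The exponent can be taken arbitrarily close
to that of a chi-squared distribution. Taking $\gamma=2/3$ shows that any estimator
$\hat\theta$ attaining at least half the supremum of the restricted likelihood satisfies
$\Prob\{B(\hat\theta,\theta^*)\geq x\}\leq2(cd)^{cd}e^{-x/3}$. Restricted maximum
likelihood is thus consistent along every sequence of designs that identifies $\theta^*$.

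\section{Priors that ignore the design}
\label{sec:fixed}

In this section we show that dependence on the matrices $K_j$ cannot be avoided.

\begin{thm}[No fixed prior is universally consistent]
\label{thm:fixed}
Let $N\geq2$, and let $\pi$ be a measure on $\Theta$ that is finite on compact sets and
does not depend on the design. Then $\pi$ is not universally consistent.
\end{thm}
\begin{proof}
See Section \ref{sec:supp:fixed} of the Supplementary Materials.
\end{proof}

The prior may be proper or improper, independent or joint, and may put mass on submodels.
The proof turns on whether $t^{-1/2}$ is integrable near $t=0$. If it is, the prior
overfits effects of rank one. If it is not, the prior collapses in a stratified design.
Poor scaling of the effects is not the cause, since the average marginal variances
$\tr(K_j)/n$ stay between positive constants in both constructions.

\section{Case studies: priors in current use}
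\label{sec:cases}

In this section we give explicit failures, including two priors that depend on the design
and so are not covered by Theorem \ref{thm:fixed}.

\subsection{Stratum-specific random effects}

Take independent observations and no fixed effects. Stratum $0$ has $q$ observations with
variance $\theta_0$. For $j=1,\dots,N$, stratum $j$ has $p$ observations with variance
$\theta_0+N\theta_j$. The factor $N$ makes the average marginal variance of effect $j$
close to $\theta_j$ when $p$ is large. We consider two kinds of prior, both of which appear
in \citet{fuglstad2020}.
\begin{enumerate}
\item[(i)] The prior $1/\theta_0$ is combined with independent proper priors for the standard
deviations $\sqrt{\theta_j}$, with densities that are continuous and positive on
$[0,\infty)$. Half-Cauchy and PC priors are examples.
\item[(ii)] The HD prior combines $1/V$, a symmetric Dirichlet prior for
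$(\theta_1,\dots,\theta_N)/t$, and the PC prior for $\omega=t/V$ with base model $\omega=0$
and a fixed median. The PC prior is computed at equal proportions in the lower split.
\end{enumerate}

\begin{thm}[Collapse to the base model]
\label{thm:collapse}
Let $N\geq2$, $\theta_1^*=\dots=\theta_N^*>0$ and $s=\theta_0^*+N\theta_1^*$. For each prior
in (i) or (ii) there are sizes $p=p_q\geq q$ such that, as $q\to\infty$, the designs
identify $\theta^*$ but the posterior concentrates at $(s,0,\dots,0)$. At any fixed level,
the equal-tailed credible interval for a single entry of a random effect has coverage
tending to zero.
\end{thm}
\begin{proof}
See Section \ref{sec:supp:collapse} of the Supplementary Materials.
\end{proof}

The large strata confine $\theta$ to a line, and the prior density is not integrable along
that line. A continuous prior then acts like the point mass in the paradox of
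\citet{lindley1957}.

\subsection{Nearly confounded random effects}

\begin{exmp}[Jeffreys' prior is not universally consistent]
Let $N=2$ and $\theta^*=(1,0,0)$. Take $p$ independent observations with variance $\theta_0$
and two more, $z_a$ and $z_b$, with variances $v_a=\theta_0+\theta_1$ and
$v_b=\theta_0+pt$. By \eqref{eq:B}, these designs identify $\theta^*$ as $p\to\infty$.

The vector $(\theta_0,v_a,v_b)$ is a linear reparametrisation of $\theta$, so Jeffreys' prior
is proportional to $(\theta_0v_av_b)^{-1}$. Given $\theta_0$, the posterior density of
$(\theta_1,\theta_2)$ is proportional to
\[
  v_a^{-3/2}(t+\theta_0/p)^{-3/2}\exp\{-z_a^2/(2v_a)-z_b^2/(2v_b)\}.
\]
For $1/2<\theta_0<2$, its integral over $t<1$ is at most
$2^{3/2}\int_0^1t^{-1/2}\dd t<6$. Its integral over $1<t<2$ is at least
$c_0e^{-z_a^2-z_b^2}$ for an absolute constant $c_0>0$. Hence
\[
  \Pi(1/2<\theta_0<2,\ t<1\mid y)\leq6/(6+c_0e^{-z_a^2-z_b^2}).
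\]
This does not tend to one, because $z_a$ and $z_b$ are standard Gaussian for every $p$.
\demo
\end{exmp}

\section{Discussion}
\label{sec:discussion}

\citet{fuglstad2020} held that priors for variance parameters should account for model
structure. Theorem \ref{thm:fixed} makes a version of this principle a requirement for
consistency. Theorem \ref{thm:collapse} shows that a tree with PC priors computed at base
models does not carry enough of that structure. Theorem \ref{thm:main} shows that the
Fisher information and the non-negativity constraints together do. Evaluating $\pi_0$
takes the information matrix and one $d$-dimensional Gaussian integral.

The results have limits. The constant $C$ is large, so Theorem \ref{thm:main} gives
uniformity over designs but not nominal coverage or usable numerical bounds. We do not know
whether some prior attains order $d$ in place of $d\log d$. The counterexamples use extreme
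imbalance or effects of very low rank, and they do not contradict good performance of
existing priors in moderate designs. Finally, the proofs need Gaussian responses and
covariance matrices that are linear in the parameters. They do not cover binomial or Poisson
responses, or unknown correlation parameters.

\clearpage
\section*{Appendix A: Supplementary materials}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Geometry of additive models}

Let $\preceq$ denote the positive semi-definite order. For symmetric $H$, the map
$F\mapsto\tr(FHFH)$ is increasing on positive semi-definite matrices. Therefore
\begin{equation}
  \Sigma_\theta\preceq a\Sigma_{\theta'}\quad\Longrightarrow\quad
  \|h\|_{\theta'}\leq a\|h\|_\theta\quad\text{for all }h.
  \label{eq:mono}
\end{equation}
In the notation of \eqref{eq:B}, $\|\theta'-\theta\|_\theta^2=\sum_i(\mu_i-1)^2$. Thus
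$\theta'\in\cell(\theta)$ implies
\begin{equation}
  \tfrac34\Sigma_\theta\preceq\Sigma_{\theta'}\preceq\tfrac54\Sigma_\theta,\qquad
  \tfrac45\|h\|_\theta\leq\|h\|_{\theta'}\leq\tfrac43\|h\|_\theta.
  \label{eq:cell}
\end{equation}
The contribution of an eigenvalue $\mu$ to $B$ equals both
$\frac14\log\{1+(\mu-1)^2/(4\mu)\}$ and $-\frac14\log\{1-(\mu-1)^2/(\mu+1)^2\}$. Hence
\begin{equation}
  \sum_i\frac{(\mu_i-1)^2}{4(\mu_i+1)^2}\leq B(\theta,\theta')
  \leq\sum_i\frac{(\mu_i-1)^2}{16\mu_i}.
  \label{eq:Bbounds}
\end{equation}
In particular, $B(\theta,\theta')\leq1$ for $\theta'\in\cell(\theta)$.

\begin{lem}[All cells have comparable mass]
\label{lem:mass}
For every $\theta\in\Theta$ and $\theta'\in\cell(\theta)$,
\[
  (32\sqrt d)^{-d}\leq\pi_0(\theta')\,\vol\,\cell(\theta)\leq2.
\]
\end{lem}
\begin{proof}
By \eqref{eq:cell}, every $\theta''\in\cell(\theta)$ has
$\|\theta''-\theta'\|_{\theta'}\leq2/3$. So $Z(\theta')\geq e^{-1/9}\vol\,\cell(\theta)$,
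which gives the upper bound.

Let $\nu(\theta,r)$ be the volume of
$\{\theta''\in\Theta:\|\theta''-\theta\|_\theta\leq r\}$. Since $\Theta$ is convex,
contracting towards $\theta$ gives $\nu(\theta,r)\leq(r/r')^d\nu(\theta,r')$ for $r\geq r'$.
By \eqref{eq:cell}, $\nu(\theta',1/2)\leq\nu(\theta,1)\leq4^d\vol\,\cell(\theta)$. Therefore
\[
  Z(\theta')=\int_0^\infty\nu(\theta',2\sqrt u)e^{-u}\dd u
  \leq\nu(\theta',1/2)\{1+4^d\Gamma(1+d/2)\}\leq(32\sqrt d)^d\vol\,\cell(\theta),
\]
where we used $\Gamma(1+d/2)\leq d^{d/2}$.
\end{proof}

\begin{lem}[Polynomial growth]
\label{lem:cover}
Let $r\geq1$. Every subset $A$ of $\{\theta:B(\theta,\theta^*)\leq r\}$ is covered by at most
$(7700\,d\,r^{3/2})^d$ cells with centres in $A$.
\end{lem}
\begin{proof}
The contribution of $\mu$ to \eqref{eq:B} is non-negative and at least
$|\log\mu|/4-(\log2)/2$. Hence
\[
  e^{-6r}\Sigma_{\theta^*}\preceq\Sigma_\theta\preceq e^{6r}\Sigma_{\theta^*},
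  \qquad\theta\in A.
\]
Let $\kappa_j$ be the largest eigenvalue of $\Sigma_{\theta^*}^{-1}K_j$. Since
$\theta_jK_j\preceq\Sigma_\theta$, we have $\kappa_j\theta_j\leq e^{6r}$ on $A$. Put
$a=e^{-6r}/d$ and cover $[0,e^{6r}]$ by the intervals $[0,a],(a,2a],(2a,4a],\dots$. At most
$2+\log_2(de^{12r})\leq20dr$ intervals are needed. Partition $A$ into at most $(20dr)^d$
classes according to which interval contains $\kappa_j\theta_j$ for each $j$.

Let $\theta$ and $\theta'$ be in the same class. For each $j$, either
$\theta_j'\leq2\theta_j$ or $\theta_j'K_j\preceq a\Sigma_{\theta^*}$. Thus
\[
  \Sigma_{\theta'}\preceq2\Sigma_\theta+e^{-6r}\Sigma_{\theta^*}\preceq3\Sigma_\theta.
\]
The triangle inequality gives $B(\theta,\theta')\leq4r$. As all $\mu_i\leq3$,
\eqref{eq:Bbounds} gives $\|\theta'-\theta\|_\theta^2\leq64B(\theta,\theta')\leq256r$.

Fix $\theta$ in the class, and take a maximal subset of the class whose points are more than
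$1/12$ apart in $\|\cdot\|_\theta$. After quotienting by the null space of this seminorm, the
points lie in a Euclidean ball of radius $16\sqrt r$ and dimension at most $d$. Comparing
volumes shows that there are at most $(1+384\sqrt r)^d\leq(385\sqrt r)^d$ of them. By
maximality, and by \eqref{eq:mono} with factor $3$, their cells cover the class.
\end{proof}

\begin{lem}[Envelope of a cell]
\label{lem:env}
Let $2/3\leq\gamma<1$ and $\eta=1-\gamma$. For all $\theta,\theta^*\in\Theta$,
\[
  \E\sup_{\theta'\in\cell(\theta)}L_{\theta'}^\gamma\leq2^{d+1}e^{-2\eta B(\theta,\theta^*)}.
\]
\end{lem}
\begin{proof}
Put $\bar p=\sup_{\theta'\in\cell(\theta)}p_{\theta'}$ and $x=\Sigma_\theta^{-1/2}z$. The
matrices $H=\Sigma_\theta^{-1/2}\Sigma_h\Sigma_\theta^{-1/2}$, $h\in\mathbb C^d$, form a space
of complex symmetric matrices of complex dimension at most $d$. We give it the Frobenius norm.
The function
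\[
  f(H)=\det(I+H)^{-1}\exp\{x^\T x-x^\T(I+H)^{-1}x\}
\]
is holomorphic on $\|H\|<1$, and equals $(p_{\theta'}/p_\theta)^2$ when $h=\theta'-\theta$. By
the mean value property on balls of radius $1/4$, $(\bar p/p_\theta)^2$ is at most $4^d$ times
the average of $|f|$ over $\|H\|\leq1/2$.

On that ball, with $H^\dagger$ denoting the conjugate transpose, the matrix
\[
  2\,\mathrm{Re}\,(I+H)^{-1}-I=(I+H)^{-1}(I-HH^\dagger)(I+H^\dagger)^{-1}
\]
is positive definite. Under $p_\theta$ the vector $x$ is standard Gaussian, so
\[
  \int|f(H)|\,p_\theta=\det(I-HH^\dagger)^{-1/2}\leq(1-\|H\|^2)^{-1/2}\leq2.
\]
Consequently $\int\bar p^2/p_\theta\leq2\cdot4^d$. Now write
\[
  \bar p^{\,\gamma}p_{\theta^*}^{\eta}
  =(\bar p^2/p_\theta)^{\gamma/2}\,(\sqrt{p_\theta p_{\theta^*}})^{2\eta}\,
  p_\theta^{\gamma/2-\eta}.
\]
The three exponents are non-negative and sum to one. H\"older's inequality completes the proof.
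\end{proof}

\begin{lem}[A small set near the truth]
\label{lem:near}
Let $0<\rho\leq1$ and $S=(1-\rho)\theta^*+\rho\,\cell(\theta^*)$. Then
$S\subset\cell(\theta^*)$ and $\pi_0(S)\geq\{\rho/(32\sqrt d)\}^d$. Moreover,
$\E L_\theta^{-m}\leq2$ for $\theta\in S$ and $1\leq m\leq1/\rho$.
\end{lem}
\begin{proof}
The first two claims follow from convexity and Lemma \ref{lem:mass}. Let $1+x_i$ be the
eigenvalues of $\Sigma_\theta^{-1}\Sigma_{\theta^*}$. By \eqref{eq:cell},
$\sum_ix_i^2=\|\theta^*-\theta\|_\theta^2\leq\rho^2/9$. Using $-\log(1+x)\leq-x+x^2$ for
$|x|\leq1/2$, we get
\[
  \E L_\theta^{-m}=\prod_i(1+x_i)^{-m/2}(1-mx_i)^{-1/2}
  \leq\exp\Big\{\frac{m+m^2}{2}\sum_ix_i^2\Big\}\leq e^{1/9}.\qedhere
\]
\end{proof}

\section{Proofs of the guarantees}

In this section $C$ denotes a quantity of the form $e^{c\lambda^2}(cd)^{cd}$. The constant $c$
depends only on $\gamma$ and may change from line to line.

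\subsection{Theorem \ref{thm:lik}}
\label{sec:supp:lik}

For integers $k\geq1$, cover the shell $\{k-1\leq B(\theta,\theta^*)<k\}$ as in Lemma
\ref{lem:cover}, and let $\mathcal G_k$ be the set of centres. For $\lambda\geq0$ define
\[
  Y_x=\sum_{k>x}e^{\lambda\sqrt k}\sum_{\theta\in\mathcal G_k}\
  \sup_{\theta'\in\cell(\theta)}L_{\theta'}.
\]
Let $\eta=1-\gamma$. Since $u\mapsto u^\gamma$ is subadditive, Lemmas \ref{lem:cover} and
\ref{lem:env} give
\[
  \E Y_x^\gamma\leq\sum_{k>x}(7700\,d\,k^{3/2})^d\,2^{d+1}e^{\lambda\sqrt k-2\eta(k-1)}.
\]
We have $\lambda\sqrt k\leq\eta k/2+\lambda^2/(2\eta)$,
$k^{3d/2}e^{-\eta k/4}\leq(6d/\eta)^{3d/2}$ and $\sum_{k\geq1}e^{-\eta k/4}\leq4/\eta$.
Therefore
\begin{equation}
  \E Y_x^\gamma\leq Ce^{-(1-\gamma)x},\qquad2/3\leq\gamma<1.
  \label{eq:Y}
\end{equation}
The shells with $k>x$ cover $\{B\geq x\}$, so the case $\lambda=0$ proves the theorem. \qed

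\subsection{Theorem \ref{thm:main}}
\label{sec:supp:main}

It suffices to treat $\gamma\geq2/3$. Put
\[
  \gamma'=\frac{1+\gamma}{2},\qquad m=\frac{2\gamma'}{\gamma'-\gamma},\qquad
  \rho=\frac{1-\gamma'}{16m},
\]
and let $S$ be the set in Lemma \ref{lem:near}. Write $\langle\cdot\rangle$ for the average
over $S$ with respect to $\pi_0$. Scale $w$ so that $w(\theta^*)=1$, and put
$M(A)=\int_AL_\theta w(\theta)\pi_0(\theta)\dd\theta$.

We have $w\leq e^{\lambda\sqrt k}$ on shell $k$ and $w\geq e^{-\lambda}$ on $S$. Every cell
has $\pi_0$-mass at most $2$ by Lemma \ref{lem:mass}. Together with Lemma \ref{lem:near}, this
gives
\begin{equation}
  M(B\geq x)\leq2Y_x,\qquad
  \int_S\phi_\theta L_\theta w\pi_0\dd\theta\geq C^{-1}\langle\phi_\theta L_\theta\rangle
  \quad\text{for all }\phi_\theta\geq0.
  \label{eq:M}
\end{equation}
By \eqref{eq:Y}, $0<M(\Theta)<\infty$ almost surely, so the posterior is proper.

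\subsubsection*{Part (a)}

By \eqref{eq:M}, Jensen's inequality and Lemma \ref{lem:near},
$\E M(S)^{-2}\leq C\langle\E L_\theta^{-2}\rangle\leq C$. A probability is at most its square
root. H\"older's inequality and \eqref{eq:Y} with exponent $2/3$ therefore give
\[
  \E\,\Pi(B\geq x\mid y)\leq\E\Big\{\frac{2Y_x}{M(S)}\Big\}^{1/2}
  \leq\{\E(2Y_x)^{2/3}\}^{3/4}\{\E M(S)^{-2}\}^{1/4}\leq Ce^{-x/4}.
\]

\subsubsection*{Part (b)}

For positive random variables $\phi_\theta$, put $U=\int_S\phi_\theta\,\Pi(\mathrm d\theta\mid y)$
and $F_\theta=\E(\phi_\theta^{-\gamma}\mid z)$. Both $M(\Theta)$ and $L_\theta$ are functions of
$z$, and $\gamma/\gamma'+2/m=1$. By \eqref{eq:M} and the inequalities of Jensen and H\"older,
\begin{align}
  \E U^{-\gamma}&\leq C\big\langle\E\{M(\Theta)^\gamma L_\theta^{-\gamma}F_\theta\}\big\rangle
  \nonumber\\
  &\leq C\{\E M(\Theta)^{\gamma'}\}^{\gamma/\gamma'}
  \big\langle(\E L_\theta^{-\gamma m})^{1/m}(\E F_\theta^m)^{1/m}\big\rangle
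  \leq C\big\langle(\E F_\theta^m)^{1/m}\big\rangle.
  \label{eq:U}
\end{align}
The last step uses \eqref{eq:Y} with exponent $\gamma'$, and Lemma \ref{lem:near} with
$1\leq\gamma m\leq1/\rho$. For $\phi_\theta=1$ we have $F_\theta=1$ and
$U\leq\Pi\{\cell(\theta^*)\mid y\}$. Markov's inequality proves (b).

\subsubsection*{Part (c)}

Let $a^\T\beta$ be the fixed part of $T$, let $\hat\beta$ be the ordinary least squares
estimator, and put $T_0=T-a^\T\hat\beta$. Then $(T_0,z)$ is a centred Gaussian vector whose
covariance matrix is a combination of positive semi-definite matrices with coefficients
$\theta_j$. Under the flat prior on $\beta$, the posterior of $T_0$ given $\theta$ and $y$ is its
conditional distribution given $z$. Denote this by $\mathcal N(l_\theta^\T z,v_\theta)$.

If $v_\theta=0$ for some $\theta$ with positive entries, then $T_0=l_\theta^\T z$ almost surely
under every parameter, and the credible interval is $\{T\}$. We may thus assume that
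$v_\theta>0$ for almost all $\theta$.

Fix such a $\theta=(1-\rho)\theta^*+\rho\theta'$ in $S$, where $\theta'\in\cell(\theta^*)$. Put
\[
  \zeta=T_0-l_{\theta^*}^\T z,\qquad\Delta=(l_\theta-l_{\theta^*})^\T z.
\]
Under $\theta^*$, $\zeta$ is independent of $z$. Since $\theta\geq(1-\rho)\theta^*$ entrywise,
\begin{equation}
  \Var_{\theta^*}(\zeta)\leq\Var_{\theta^*}(\zeta-\Delta)\leq v_\theta/(1-\rho).
  \label{eq:zeta}
\end{equation}
Under $\theta$, $\Delta$ is the conditional mean of $\zeta$ given $z$. By linearity in the
parameter, $\Cov_\theta(z,\zeta)=\rho b$ with $b=\Cov_{\theta'}(z,\zeta)$. By \eqref{eq:cell},
$\Sigma_{\theta'}\preceq\frac53\Sigma_\theta$. Hence
\[
  \Var_\theta(\Delta)=\rho^2b^\T\Sigma_\theta^{-1}b
  \leq\tfrac53\rho^2\Var_{\theta'}(\zeta)
  \leq\tfrac53\rho\Var_\theta(\zeta)=\tfrac53\rho\{v_\theta+\Var_\theta(\Delta)\}.
\]
As $\rho\leq1/4$, this gives $\Var_\theta(\Delta)\leq3\rho v_\theta$. Using \eqref{eq:cell} again,
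\begin{equation}
  \Var_{\theta^*}(\Delta)\leq4\rho v_\theta.
  \label{eq:Delta}
\end{equation}

Let $\bar\Phi$ be the standard Gaussian upper tail, and take
$\phi_\theta=\bar\Phi\{(\zeta-\Delta)/\sqrt{v_\theta}\}$. Then $U$ is a lower bound for the
posterior mass above the realised value of the target. Since $\gamma<\gamma'$, we have
$\bar\Phi(x)^{-\gamma}\leq c\,e^{\gamma'x^2/2}$ for all $x$. By \eqref{eq:zeta} and the choice of
$\rho$,
\[
  \tau:=1-\gamma'\Var_{\theta^*}(\zeta)/v_\theta\geq(1-\gamma')/2.
\]
Integrating over $\zeta$ gives
\[
  F_\theta\leq c\,\tau^{-1/2}\exp\Big\{\frac{\gamma'\Delta^2}{2\tau v_\theta}\Big\}
  \leq c\exp\Big\{\frac{\Delta^2}{(1-\gamma')v_\theta}\Big\}.
\]
By \eqref{eq:Delta}, $\E F_\theta^m\leq c^m\{1-8m\rho/(1-\gamma')\}^{-1/2}=\sqrt2\,c^m$. Now
\eqref{eq:U} gives $\E U^{-\gamma}\leq C$.

If $T$ lies above the credible interval, then $U\leq\alpha/2$. By Markov's inequality this has
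probability at most $C\alpha^\gamma$. The same argument applied to $-T$ handles the other
side. \qed

\section{Proofs of the inconsistency results}

Consider $p$ independent $\mathcal N(0,s)$ observations with mean square $s\chi$. The
log-likelihood ratio of variance $v$ against $s$ is
\[
  \ell_p(v)=-\tfrac p2\{s/v-1-\log(s/v)+(\chi-1)(s/v-1)\},
\]
and $\sqrt p(\chi-1)=O_P(1)$. Uniformly for $s$ and $v$ in a compact subset of $(0,\infty)$,
there are therefore constants $c_1,c_2>0$ with
\begin{equation}
  -c_1p(v-s)^2-O_P(1)\leq\ell_p(v)\leq-c_2p(v-s)^2+O_P(1).
  \label{eq:stratum}
\end{equation}
Also, $\ell_p$ is unimodal with mode $s\chi$.

\subsection{Theorem \ref{thm:fixed}}
\label{sec:supp:fixed}

Let $R=\{\theta\in\Theta:1<\theta_0<2,\ t<1\}$, which has finite mass, and put
$J=\int_Rt^{-1/2}\dd\pi$.

\subsubsection*{Case 1: $J<\infty$}

Take independent observations $z_1,\dots,z_{n-1}$ with variance $\theta_0$, and $z_n$ with
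variance $\theta_0+nt$. By \eqref{eq:B}, these designs identify $(s,0,\dots,0)$ for every
$s\in(1,2)$. Suppose that the posterior is consistent at all these points. Then $\pi(R)>0$, so
$\nu=t^{-1/2}\pi|_R/J$ is a probability measure. It gives no mass to $t=0$, so there is a
$\delta>0$ with $\nu(t>\delta)>0$.

Let $\nu_n$ be the posterior from the prior $\nu$ and the data $z_1,\dots,z_{n-1}$. On $R$, the
actual posterior is proportional to $\psi_n\nu_n$, where
\[
  \psi_n(\theta)=\Big(\frac{nt}{\theta_0+nt}\Big)^{1/2}
  \exp\Big\{-\frac{z_n^2}{2(\theta_0+nt)}\Big\}\leq1.
\]
Under $(s,0,\dots,0)$, the infimum of $\psi_n$ over $R\cap\{t>\delta\}$ tends to one in
probability. Hence
\[
  \Pi(t>\delta\mid R,y)\geq\{1-o_P(1)\}\,\nu_n(t>\delta),
\]
and consistency forces $\nu_n(t>\delta)\to0$ in probability for every $s\in(1,2)$.

The distribution of $z_1,\dots,z_{n-1}$ depends only on $\theta_0$. By dominated convergence,
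the mean of $\nu_n(t>\delta)$ therefore tends to zero when $\theta$ is drawn from $\nu$. But
this mean equals $\nu(t>\delta)>0$ for every $n$, which is a contradiction.

\subsubsection*{Case 2: $J=\infty$}

If $\pi(R\cap\{t\leq\epsilon\})<\epsilon^{2/3}$ for all small $\epsilon$, then $J$ would be
finite. So there are $\epsilon_k\leq2^{-k}$ with
$\pi(R\cap\{t\leq\epsilon_k\})\geq\epsilon_k^{2/3}$. Divide $[1,2]$ into at most $1/\epsilon_k$
intervals of length at most $2\epsilon_k$. One of their midpoints $s_k$ satisfies
\[
  \pi(W_k)\geq\epsilon_k^{5/3},\qquad
  W_k=R\cap\{|\theta_0-s_k|\leq\epsilon_k,\ t\leq\epsilon_k\}.
\]

Let $Q=[1/4,1/2]^d$. For $\theta^*\in Q$, put $a_{kj}=(s_k-\theta_0^*)/\theta_j^*\in[1,7]$ and
\[
  G_k(\theta^*)=\{\theta\in Q:|\theta_0+a_{kj}\theta_j-s_k|\leq\epsilon_k^{0.9}
  \text{ for }j=1,\dots,N\}.
\]
For fixed $\theta$ and $\theta_0^*$, the $j$th condition confines $a_{kj}$ to an interval of
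length at most $8\epsilon_k^{0.9}$, and hence $\theta_j^*$ to one of length at most
$4\epsilon_k^{0.9}$. Fubini's theorem and $N\geq2$ give
\[
  \int_Q\pi\{G_k(\theta^*)\}\dd\theta^*\leq4^N\pi(Q)\,\epsilon_k^{1.8}.
\]
Thus $\sum_k\epsilon_k^{-1.7}\pi\{G_k(\theta^*)\}$ is integrable over $Q$. We can therefore fix
$\theta^*$ in the interior of $Q$ with $\pi\{G_k(\theta^*)\}=O(\epsilon_k^{1.7})$.

Design $k$ has independent observations. There are
$q_k=\lceil\{\log(1/\epsilon_k)\}^{1/2}\rceil$ with variance $\theta_0$ and, for each $j$, there
are $p_k=\lceil\epsilon_k^{-2}\rceil$ with variance $\theta_0+a_{kj}\theta_j$. The latter
variances all equal $s_k$ at $\theta^*$. Since $p_k,q_k\to\infty$ and $a_{kj}\in[1,7]$,
\eqref{eq:B} shows that the designs identify $\theta^*$.

By \eqref{eq:stratum}, the log-likelihood ratio from the $N$ large strata is at least $-O_P(1)$
on $W_k$. It is at most $O_P(1)$ on $Q$, and at most $O_P(1)-c_2\epsilon_k^{-0.2}$ on
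$Q\setminus G_k(\theta^*)$. The small stratum contributes $O_P(q_k)$ uniformly on $Q\cup R$.
Therefore
\[
  \Pi(Q\mid y)\leq\frac{\int_QL_\theta\dd\pi}{\int_{W_k}L_\theta\dd\pi}
  \leq e^{O_P(q_k)}\,
  \frac{\epsilon_k^{1.7}+\exp(-c_2\epsilon_k^{-0.2})}{\epsilon_k^{5/3}}.
\]
This tends to zero in probability because $q_k=o\{\log(1/\epsilon_k)\}$. As $Q$ is a
neighbourhood of $\theta^*$, the posterior is inconsistent. \qed

\subsection{Theorem \ref{thm:collapse}}
\label{sec:supp:collapse}

We first find the prior density $f$ of $\theta$. In case (i), if $f_j$ is the density of
$\sqrt{\theta_j}$, then
\[
  f(\theta)=\theta_0^{-1}\prod_{j=1}^Nf_j(\sqrt{\theta_j})/(2\sqrt{\theta_j}).
\]
In case (ii), the PC prior compares $I$ with $(1-\omega)I+\omega N^{-1}\sum_{j\geq1}K_j$. This
matrix has $q$ eigenvalues equal to $1-\omega$, and the others equal one. By
\citet[Theorem 1]{fuglstad2020}, the density of $\omega$ is
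\[
  h(\omega)=\kappa D'(\omega)e^{-\kappa D(\omega)},\qquad
  D(\omega)=\{-\omega-\log(1-\omega)\}^{1/2},
\]
where a factor $\sqrt q$ has been absorbed in the rate $\kappa$. The median determines $\kappa$,
so $h$ does not depend on $p$ or $q$. It has a positive limit at zero, and $(1-\omega)h(\omega)$
is bounded. A change of variables gives
\[
  f(\theta)=h(t/V)\,\mathrm{Dir}(\theta_1/t,\dots,\theta_N/t)\,V^{-2}t^{1-N}.
\]

Fix $q$ and condition on stratum $0$. Its likelihood is proportional to
$\theta_0^{-q/2}e^{-a/\theta_0}$, with $a>0$ almost surely. Let $g$ be $f$ times this function.
In both cases $g$ is continuous on the open orthant and has three further properties.
\begin{enumerate}
\item It is integrable, since the marginal prior of $\theta_0$ is $\mathrm d\theta_0/\theta_0$.
\item It is bounded on bounded sets where $\theta_1,\dots,\theta_N$ are bounded away from zero,
since $\theta_0f$ is bounded there.
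\item Along the line $\theta_1=\dots=\theta_N=(s-\theta_0)/N$, it has exact order
$(s-\theta_0)^{-N/2}$ in case (i) and $(s-\theta_0)^{1-N}$ in case (ii) as $\theta_0\uparrow s$.
Neither is integrable when $N\geq2$.
\end{enumerate}

Use the coordinates $\theta_0$ and $v_j=\theta_0+N\theta_j$. The likelihood ratio from the large
strata is $\Lambda_p=\exp\sum_j\ell_p(v_j)$. For $0<\delta<s$, put
\[
  U_\delta=\{\theta\in\Theta:\theta_0\geq s-\delta,\ \max_j|v_j-s|\leq\delta/2\}.
\]
These sets shrink to $(s,0,\dots,0)$ as $\delta\to0$.

Where $\max_j|v_j-s|>\delta/2$, \eqref{eq:stratum} and unimodality make $\Lambda_p$ uniformly
exponentially small, and Property 1 applies. On the rest of the complement of $U_\delta$ we have
$\theta_j\geq\delta/(2N)$ for all $j\geq1$, so Property 2 and \eqref{eq:stratum} apply. Hence
\[
  p^{N/2}\int_{\Theta\setminus U_\delta}g\Lambda_p=O_P(1),\qquad p\to\infty.
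\]
Next let $U_{\delta,p}=U_\delta\cap\{\max_j|v_j-s|\leq p^{-1/2}\}$. On this set
$\Lambda_p\geq e^{-O_P(1)}$ by \eqref{eq:stratum}. Substituting $v_j=s+p^{-1/2}x_j$, Fatou's
lemma and Property 3 give $p^{N/2}\int_{U_{\delta,p}}g\to\infty$. Thus
$\Pi(U_\delta\mid y)\to1$ in probability as $p\to\infty$. By dominated convergence, this also
holds without conditioning on stratum $0$.

For each large $q$, choose $p_q\geq q$ with $\E\,\Pi(U_{1/q}\mid y)\geq1-1/q$. The resulting
designs identify $\theta^*$ by \eqref{eq:B}, and the posterior concentrates at $(s,0,\dots,0)$.

Finally, let $T$ be the contribution of the random effect to an observation $y_1$ in stratum $1$.
Given $\theta$, its posterior is $\mathcal N(by_1,b\theta_0)$ with
$b=N\theta_1/(\theta_0+N\theta_1)$. The marginal posterior of $T$ thus concentrates at zero, and
both endpoints of the credible interval tend to zero in probability. Since
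$T\sim\mathcal N(0,N\theta_1^*)$, the coverage tends to zero. \qed

\end{document}
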